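\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\fsum}{\sideset{}{^{\mathbf F}}\sum}

\begin{document}
\title[Singularities and the stable stems]{Every singularity is needed to kill the stable homotopy groups of spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 \textit{Mathematics Subject Classification.} 57R45, 57R90, 55Q45, 55T15}

\begin{abstract}
Every element of a positive stable stem is represented by a fold map into a sphere, and this map bounds once higher singularities are allowed. We show that no proper class of singularities suffices for all elements. For every $r$ and every sufficiently large prime $p$ there is an element of order $p$ all of whose null-cobordisms have a point of corank greater than $r$. It follows that each singularity, or a degeneration of it, is forced by some element of the stable stems. The elements are Greek letter elements of large height. Their existence is quoted from the recent construction of Smith--Toda complexes at large primes. We prove that they survive in the cobordism spectrum of maps of bounded corank.
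\end{abstract}
\maketitle

\section{Introduction}

Let $M$ be a closed oriented smooth manifold of dimension $d\geq2$ and let $f:M\to S^d$ be a smooth map. The \emph{corank} of a map at a point is the dimension of the kernel of its differential. We call $f$ a \emph{fold map} if near each singular point it has the form $(x_1,\dots,x_{d-1},x_d^2)$. A fold map determines a stable framing of $M$, and this identifies the oriented cobordism group of fold maps of degree zero with the stable stem $\pi_d^s$ (\cite{AnFold}, \cite[Section 10]{An}; see also \cite{Ch}).

A \emph{null-cobordism} of $f$ is a smooth map $\Phi:V\to S^d\times[0,1)$, where $V$ is compact and oriented, $\partial V=M$, and $\Phi=f\times id$ on a collar. A fold map of degree zero always has a null-cobordism, because framed manifolds are oriented boundaries. If its class is not zero, then $\Phi$ must have singularities other than folds.

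Let $\mathcal K$ be Mather's contact group and let $\Omega\subset J^k(d,d)$ be a $\mathcal K$-invariant open set which contains the fold jets. Ando \cite{An} considers the natural homomorphism $\mathfrak i_\Omega$ from $\pi_d^s$ to the cobordism group of maps whose jets lie in $\Omega$. He ends his paper with the problem of relating an element $a$ to the singularities which $\Omega$ can contain while $\mathfrak i_\Omega(a)\ne0$. Behind this problem lies the question whether the stable stems see the whole hierarchy of singularities, or whether one restricted class kills them in all dimensions. We answer this question.

\begin{theorem}\label{A}
Let $r$ be a positive integer. For every sufficiently large prime $p$ there exist $d>0$ and an element $a\in\pi_d^s$ of order $p$ such that every null-cobordism of every fold map representing $a$ has a point of corank greater than $r$.
\end{theorem}

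\begin{theorem}\label{B}
Let $\eta\in J^k(e,e)$ be any jet. For every sufficiently large prime $p$ there exist $d>0$ and an element $a\in\pi_d^s$ of order $p$ with the following property. Every null-cobordism of every fold map representing $a$ has a point at which its $k$-jet lies in the closure of the $\mathcal K$-orbit of $\eta\times id$. Moreover, $\mathfrak i_\Omega(a)\neq0$ for every $\Omega$ which does not contain $\eta\times id$.
\end{theorem}

Thus the only class of singularities which kills all the positive stems is the class of all singularities.

We need some notation to state the algebraic result behind these theorems. Let $W_r=BP_*((\C P^\infty)^r_+)$. We say that a $BP_*BP$-comodule has \emph{type} $(r,\kappa)$ if it is obtained from the comodules $\Sigma^{2i}W_r$ with $|i|\le\kappa$ by at most $\kappa$ operations of the following two kinds:

(i) taking a direct summand;

(ii) passing from two terms of a short exact sequence of $BP_*$-free comodules to the third.

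\noindent Let $\alpha^{(n)}_t\in\Ext^n(BP_*)$ denote the $n$-th Greek letter element \cite{MRW}. It is the image of $v_n^t\in\Ext^0(BP_*/(p,v_1,\dots,v_{n-1}))$ under the $n$ connecting homomorphisms.

\begin{theorem}\label{C}
For every $r$ there is an integer $n$ with the following property. Given $\kappa$, for every sufficiently large prime $p$ there is an integer $t$ such that
\[
\alpha^{(n)}_t\cdot\iota\neq0\quad\text{in }\Ext^n(W)
\]
for every comodule $W$ of type $(r,\kappa)$ and every primitive element $\iota\in W$ of degree zero which is not zero modulo $(p,v_1,v_2,\dots)$.
\end{theorem}

The element $a$ is a homotopy class detected by $\alpha^{(n)}_t$. The same element gives the following result.

\begin{corollary}\label{D}
Let $E$ and $E'$ be oriented vector bundles of rank $r$ over a connected CW complex. The element $a$ of Theorem \ref{A} is not zero on the bottom cell of the Thom spectrum of $E'-E$. In particular it is not zero in $\pi_d(\Sigma^{-r}MSO(r))$ or in $\pi_d(\Sigma^rMTSO(r))$.
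\end{corollary}

To know that $\alpha_t^{(n)}$ is a permanent cycle, we use the construction of Smith--Toda complexes at large primes in the preprint \cite{ST} (see also \cite{Ang}). The statement we use is recorded as Theorem \ref{ST}. Theorems \ref{A} and \ref{B} and Corollary \ref{D} depend on it, and Theorem \ref{C} does not. Our primes grow with $r$, and we do not know whether Theorem \ref{A} holds for all $r$ at one fixed odd prime.

The relation between singularities and stable stems was studied in low dimensions by Ando \cite{AnStable}, and for Morin singularities by Nagy, Sz\H{u}cs and Terpai \cite{NST}. At the prime $2$ the Kahn--Priddy theorem \cite{KP} points in the direction opposite to Theorem \ref{A}. In the geometric form due to Koschorke \cite{Ko} and used by Sz\H{u}cs \cite{Sz}, it reaches the entire $2$-primary part of the positive stems with singularities of corank one. Knapp \cite{Kn} showed, by calculations on the second line of the Adams--Novikov spectral sequence, that the corresponding surjectivity of the stable $J$-homomorphism fails at odd primes. This is the closest precedent for Corollary \ref{D} known to us. Grant and Sz\H{u}cs \cite{GS} studied a different problem about maps of restricted complexity, namely the realization of homology classes.

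The proof of Theorem \ref{C} follows $\alpha^{(n)}_t$ through the chromatic resolution of Miller, Ravenel and Wilson \cite{MRW}, with all denominators kept bounded. Filtrations in the style of May and Novikov turn the $p$-adic digits of the internal degree into torus weights in Lie algebra cohomology. Such weights have to be almost trivial on some stabilizer. We choose $t$ with so many independent digits that $r$ vectors cannot account for them. The argument about stabilizers is modelled on the theory of twisted equivariant $\mathcal D$-modules \cite{BB}, and it plays the role of the Casselman--Osborne lemma \cite{CO}.

In Section 2 we fix notation. In Section 3 we describe the Thom spectrum for maps of corank at most $r$. In Section 4 we prove the result on weights. In Section 5 we introduce the resolution, and in Sections 6, 7 and 8 we treat its low, middle and high terms. We prove Theorem \ref{C} in Section 9 and the remaining results in Section 10.

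\section{Preliminaries}

Let $p$ be an odd prime. Internal degrees of comodules will be divided by two. We write $A=BP_*=\Z_{(p)}[v_1,v_2,\dots]$ with Hazewinkel's generators, $v_0=p$, $I_j=(v_0,\dots,v_{j-1})$, and $BP_*BP=A[t_1,t_2,\dots]$ with $t_0=1$. Thus $|v_i|=|t_i|=p^i-1$. If $\mathbf F$ is the formal group law, then modulo $p$ we have \cite[Chapter 4 and Appendix 2]{Ra}
\begin{equation}\label{struct}
\fsum\Delta(t_i)=\fsum t_a\otimes t_b^{p^a},\qquad
\fsum t_i\,\eta_R(v_l)^{p^i}=\fsum v_lt_i^{p^l}.
\end{equation}

By Atiyah duality, $BP_*(\C P^{p^m-1})$ is free of rank one over the comodule algebra $A[x]/(x^{p^m})$, where $|x|=-1$ and the coaction is
\[
\psi(x)=\fsum t_ix^{p^i}.
\]
The generator is a Thom class of degree $p^m-1$. The coaction multiplies it by $(\psi(x)/x)^{-p^m}$, which is $1$ modulo $p$. Hence in degrees less than $p^m$ the comodule $W_r/p$ is the shift by $r(p^m-1)$ of the truncated polynomial algebra over $A/p$ on $r$ such variables $x$. The $s$-th term of the cobar complex of $W_r/I_j$ is obtained by adjoining $s$ copies of the variables $t_i$. The differential $\partial$ is an alternating sum of ring homomorphisms built from $\eta_R$, $\Delta$ and $\psi$.

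\begin{lemma}\label{fgl}
Let $j\geq2$. Modulo $I_j$, the series $\mathbf F(X,Y)-X-Y$ involves only powers of $X^{p^{j-1}}$ and $Y^{p^{j-1}}$.
\end{lemma}

\begin{proof}
Put $v_1=\dots=v_{j-1}=0$ in the logarithm $\sum\ell_iX^{p^i}$. The recursion $p\ell_i=\sum_{a<i}\ell_av_{i-a}^{p^a}$ shows that $\ell_i=0$ for $0<i<j$ and that $p^{\lfloor i/j\rfloor}\ell_i$ is integral. So $\log'\equiv1$ modulo $p^{j-1}$, and therefore $\partial\mathbf F/\partial X=\log'(X)/\log'(\mathbf F)\equiv1$ modulo $p^{j-1}$. The same holds for $Y$.
\end{proof}

Consequently, modulo $I_j$,
\begin{gather}
\Delta(t_i)=\sum t_a\otimes t_{i-a}^{p^a}+\cdots,\qquad\psi(x)=\sum t_ix^{p^i}+\cdots,\label{lin1}\\
\sum_it_i\,\eta_R(v_{k-i})^{p^i}=\sum_lv_lt_{k-l}^{p^l}+\cdots.\label{lin2}
\end{gather}
We call the omitted terms \emph{corrections}. In \eqref{lin1} they are multiples of $\mu\zeta^{p^{j-1}}$, where $\mu\ne1$ is a monomial in the $v_l$ and $\zeta$ is a monomial in the other variables. In \eqref{lin2} they are multiples of $\mu\Theta_1\cdots\Theta_u$. Here $\mu$ is a monomial in the $v_l$ of degree $u-1>0$, the $\Theta$'s are summands displayed in \eqref{lin2} for smaller values of $k$, and each $\Theta$ occurs a multiple of $p^{j-1}$ times.

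The \emph{digits} of a variable $z$ are the powers $z^{p^e}$. Each monomial is uniquely a product of digits with exponents less than $p$. We arrange the digits in vectors and matrices by setting
\[
x_e=x^{p^e},\qquad t_{ee'}=t_{e'-e}^{p^e},\qquad v_{ce}=v_{e-c}^{p^c}.
\]
Without the corrections, \eqref{lin1} and \eqref{lin2} become the matrix equations
\begin{equation}\label{matrix}
\Delta(t)=t\otimes t,\qquad\psi(x)=tx,\qquad t\,\eta_R(v)=vt.
\end{equation}

A \emph{valuation} is a real function $w$ on digits such that $w(z^{p^{e+1}})\geq p\,w(z^{p^e})$. We extend it to monomials by adding the values of their digits, and to polynomials by taking the minimum. Then $w(ff')\geq w(f)+w(f')$. So $w$ filters the cobar complex provided that $\eta_R$, $\Delta$ and $\psi$ do not lower the value of any digit. If all the defining inequalities are strict, we call $w$ \emph{strict}. In that case the associated graded ring is the polynomial ring on the digits modulo their $p$-th powers.

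Constants implied by $O(\cdot)$ never depend on $p$. For an integer $\beta$ we put
\[
\theta_e(\beta)=\beta/p^{e+1}\in\R/\Z.
\]
If $\beta=\sum\lambda_ep^e$ with integers $\lambda_e=O(p)$, then
\begin{equation}\label{theta}
\theta_e(\beta)=\lambda_e/p+O(1/p).
\end{equation}

\section{Thom spectrum for maps of bounded corank}

The group $O(\ell)$ acts, through the source, on the space of real $\ell\times\ell$ matrices of corank at most $r$. Let $\mathcal B_r$ be the colimit over $\ell$ of the Borel constructions. It classifies stable classes of homomorphisms $\gamma\to\varepsilon^\ell$ of corank at most $r$, where $\gamma$ is a vector bundle of rank $\ell$. Put $\xi=\varepsilon^\ell-\gamma$. Let $X_r$ be the Thom spectrum of the oriented virtual bundle $\xi'=\xi-\det\xi+\varepsilon^1$, and let $\iota:S^0\to X_r$ be its bottom cell. An orientation of $\gamma$ identifies $\xi'$ with $\xi$.

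\begin{proposition}\label{type}
There is an integer $\kappa$ such that $BP_*X_r$ has type $(r,\kappa)$ for all sufficiently large $p$. The element $\iota$ is not zero modulo $(p,v_1,\dots)$.
\end{proposition}

\begin{proof}
We use the stratification by corank, as in \cite{Ko}. The stratum of corank $i$ is $BO(i)\times BO(i)$, with the kernel and cokernel as its tautological bundles. Its normal bundle is $\Hom(\mathrm{Ker},\mathrm{Cok})$. Hence $X_i/X_{i-1}$ is the Thom spectrum of $\Hom(\mathrm{Ker},\mathrm{Cok})+\xi'$ over this space.

If $i$ is odd, the central element $(-1,1)$ of $O(i)\times O(i)$ reverses the orientation of this bundle, so $X_i/X_{i-1}$ is $p$-locally contractible. If $i$ is even, the bundle is orientable. For large $p$ the Becker--Gottlieb transfer then makes $X_i/X_{i-1}$ a retract of the Thom spectrum over $BT$, where $T$ is a maximal torus. We have $\dim T=i\le r$, and on $BT$ the bundle is a sum and difference of complex line bundles.

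For a nontrivial character $L$ of a torus $T$ and a complex virtual representation $\zeta$ there is a cofibration
\[
B(\ker L)^\zeta\longrightarrow BT^\zeta\longrightarrow BT^{\zeta+L}.
\]
We use it to add or remove line bundles, by induction on $\dim T$ and on the number of line bundles. Only finitely many characters arise. For large $p$ we may therefore replace each $\ker L$ by its identity component. All the spectra involved then have free $p$-local homology in even degrees, so all the cofibrations give short exact sequences of $A$-free comodules. The last assertion follows from the Thom isomorphism.
\end{proof}

\begin{proposition}\label{split}
For all sufficiently large $p$, the $p$-completion of $X_r$ is a wedge of $p-1$ spectra, each with homology concentrated in a different even residue class modulo $2(p-1)$.
\end{proposition}

\begin{proof}
Let $G=O(\ell)\times O(\ell)$ and $J_i=\operatorname{diag}(0,\dots,0,1,\dots,1)$, with $i$ zeros. By the singular value decomposition, the space of matrices of corank at most $r$ retracts equivariantly onto the $G$-orbit of the simplex spanned by $J_0,\dots,J_r$. It is therefore equivalent to the homotopy colimit of the orbits $G/G_\sigma$. Here $\sigma$ runs over the faces of the simplex, and $G_\sigma$ is the common stabilizer of the vertices of $\sigma$.

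Each $G_\sigma$ is a product of orthogonal groups, and all the inclusions are defined over $\Q$. Passing to complex points does not change the homotopy types. So $\mathcal B_r$ is a colimit of realizations of simplicial schemes over $\Q$. Automorphisms of $\C$ act naturally on the $p$-completions of such spaces, and they act on $H^2(B\mathbb G_m;\Z_p)$ by the cyclotomic character \cite{Su,Fr}. Choose an automorphism which fixes $\sqrt{-1}$ and acts on this group by an integer $u$ that is a primitive root modulo $p$. Let $\Psi$ be the resulting self-map of the $p$-completion of $\mathcal B_r$.

The Euler classes of the normal bundles of the even strata are not zero divisors. Hence $H^*(\mathcal B_r;\Z_p)$ is free, lies in even degrees, and injects into the product of the cohomology rings of these strata. It follows that $\Psi$ acts on $H^{2i}$ by $u^i$. It also follows that $p$-adic $KO$-classes on $\mathcal B_r$ are determined by their Pontrjagin characters. So $\Psi^*\xi'$ is the image of $\xi'$ under the $u$-th Adams operation.

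By the Adams conjecture \cite{Su}, $\Psi$ lifts to a self-map of the $p$-completion of $X_r$. After multiplication by a unit, this map acts on $H^{2i}$ by $u^i$. The mapping telescopes of suitable polynomials in it give the splitting.
\end{proof}

\section{Weights of Lie algebra cohomology}

Let $T$ be the diagonal torus in $GL_m$, with coordinates indexed by the \emph{positions} $0,\dots,m-1$. Let $\epsilon_e$ and $\gamma_e$ be its standard characters and cocharacters. For a set $S$ of positions, $U_S$ denotes the group of upper unitriangular matrices supported on $S$. Let $U$ be a product of such groups for disjoint sets $S$, and let $\mathfrak u$ be its Lie algebra. Let $Z$ be a linear representation of $TU$ over $\Z$. We write $\mathcal O_1(Z)$ for $\Fp[Z]$ modulo the $p$-th powers of the coordinates.

Let $\mathcal G$ be a finite set of cocharacters of $T$. We consider the following property.

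\medskip
$(*)$ \emph{Every point of $Z$ over an algebraically closed field of characteristic zero has a $U$-translate which is fixed by some member of $\mathcal G$.}
\medskip

\begin{proposition}\label{support}
Assume $(*)$. Then there is a constant $C$ such that, for all sufficiently large $p$, every weight $\lambda$ of $H^*(\mathfrak u;\mathcal O_1(Z))$ satisfies $\langle\lambda,\gamma\rangle\equiv c\pmod p$ for some $\gamma\in\mathcal G$ and some integer $c$ with $|c|\le C$.
\end{proposition}

\begin{proof}
Let $\mathcal D$ be the Weyl algebra of $Z$. The Lie algebra of $TU$ maps to $\mathcal D$ by linear vector fields. Let $L=\mathcal D\otimes\Lambda^*\mathfrak u$ be the Chevalley--Eilenberg complex for the right action of $\mathfrak u$. It is a bounded complex of finitely generated free left $\mathcal D$-modules. The Lie algebra of $TU$ acts on it by $\mathcal D$-linear chain maps $R_\xi$, and $R_\xi$ is null-homotopic for $\xi\in\mathfrak u$. For a $\mathcal D$-module $M$, the complex $\Hom_{\mathcal D}(L,M)$ computes $H^*(\mathfrak u;M)$ with its usual action.

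Let $\Sigma$ be the multiplicative set generated by the commuting operators $R_\gamma-c$ with $\gamma\in\mathcal G$ and $c\in\Z$. We claim that $\Sigma^{-1}L_\Q$ is acyclic. It is a bounded complex of flat $\Q[Z]$-modules, so it suffices to check its fiber at each geometric point $z$. This fiber is $\Sigma^{-1}(\delta_z\otimes\Lambda^*\mathfrak u)$, where $\delta_z$ is the module of distributions supported at $z$.

By $(*)$, some $U$-conjugate of some $\gamma\in\mathcal G$ is a one-parameter subgroup fixing $z$. Its generator $\xi$ acts diagonalizably on $\delta_z\otimes\Lambda^*\mathfrak u$, with integer eigenvalues. Since $\xi-\gamma\in\mathfrak u$, the operators $R_\xi$ and $R_\gamma$ agree on homology. This proves the claim.

The homology of $L_\Q$ is finitely generated over $\mathcal D_\Q$. It is therefore annihilated by a single element of $\Sigma$. A power of this element is null-homotopic, because $L_\Q$ is a bounded complex of projective modules. The homotopy has finitely many denominators, so it can be reduced modulo every large prime. Finally, $\mathcal O_1(Z)$ is a $\mathcal D$-module. Hence a fixed product of factors $\langle\lambda,\gamma\rangle-c$ vanishes modulo $p$.
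\end{proof}

\begin{corollary}\label{group}
Assume $(*)$. Let $G$ be a $T$-graded group scheme with coordinate ring $\Fp[t_{ee'}]/(t_{ee'}^p)$, where $e<e'<m$ and $t_{ee'}$ has weight $\epsilon_{e'}-\epsilon_e$. Suppose that its Lie algebra contains $\mathfrak u$. Let $M$ be a $T$-graded $G$-module which, as a $\mathfrak u$-module, is a summand of $\mathcal O_1(Z)\otimes M'$, where the weights of $M'$ vanish on $\mathcal G$. Then the conclusion of Proposition \ref{support} holds for the weights of $H^*(G;M)$, with a constant independent of $p$ and $M'$.
\end{corollary}

\begin{proof}
Let $\mathfrak g$ be the Lie algebra of $G$. There is a spectral sequence from $S^*(\mathfrak g^*)^{(1)}\otimes H^*(\mathfrak g;M)$ to $H^*(G;M)$ \cite[I.9.20]{Ja}, and the weights of the first factor are divisible by $p$. The Hochschild--Serre spectral sequence of the subalgebra $\mathfrak u$ converges to $H^*(\mathfrak g;M)$ and starts from $H^*(\mathfrak u;\Lambda^*(\mathfrak g/\mathfrak u)^*\otimes M)$. Filter $\Lambda^*(\mathfrak g/\mathfrak u)^*$ and $M'$ by one-dimensional modules. The weights of the former are bounded, so Proposition \ref{support} applies.
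\end{proof}

We will verify $(*)$ by means of the following lemma.

\begin{lemma}\label{clear}
Suppose that $R$ vectors or covectors, with coordinates indexed by $S$, are given over a field, and that $|S|>R$. Then there are $u\in U_S$ and $e\in S$ such that the $e$-th coordinate of the $u$-translate of each of them is zero.
\end{lemma}

\begin{proof}
Let $(V_e)$ be the standard flag, and let $V_{<e}$ be the step before $V_e$. Call $e$ good if both of the following exist:

(a) a vector $y\in V_e\setminus V_{<e}$ killed by the given covectors;

(b) a covector $y^*$ which vanishes on $V_{<e}$ but not on $V_e$ and kills the given vectors.

\noindent At most $R$ positions are not good. For a good position $e$, the splitting into the line of $y$ and the kernel of $y^*$ is compatible with the flag. It gives the required change of basis.
\end{proof}

\section{Chromatic resolution with bounded denominators}

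In Sections 5 to 9 we fix $r$ and $\kappa$ and a comodule $W$ of type $(r,\kappa)$. We first choose some integers which depend only on $r$. Put
\[
g=r+6,\qquad j_1=g+4.
\]
Define $a_{-1}=p$ and $a_j=a_{j-1}+p^{r+3}a_{j-1}^j$. Choose $\sigma_1$, independent of $p$, with $a_{j_1-1}\le p^{\sigma_1}$. Put
\begin{gather*}
\sigma_2=j_1\sigma_1+g+6,\qquad d_0=\sigma_2+3,\qquad \rho_0=d_0,\qquad\rho_{i+1}=\rho_i+2(r+\rho_i+1)^2,\\
D=2\rho_{d_0}+1,\qquad n=10D,\qquad h=n-d_0,\qquad m=n+D+2.
\end{gather*}
Choose $\tau_c,\tau'_c\in(0,1)$ for $0\le c<D$ such that these numbers and $1$ are linearly independent over $\Q$. For a sufficiently large prime $p$, put
\[
t=\sum_{c<D}\lfloor p\tau_c\rfloor p^c,\qquad N=t|v_n|-\sum_{l<n}|v_l|,\qquad K=p^{D+1}.
\]
The internal degree of $\alpha^{(n)}_t$ is $N$. Note that
\begin{equation}\label{top}
\theta_{n+c}(\beta)=\tau_c+O(1/p)\qquad\text{if }0\le c<D\text{ and }|\beta-N|\le p^{n-2}.
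\end{equation}
All internal degrees below are less than $p^{m-1}$, so that only the positions $0,\dots,m-1$ occur. All cohomological degrees are at most $n+\kappa+1$.

Let $b_0\le\dots\le b_j$ be positive integers. In the comodule $v_j^{-1}A/(v_0^\infty,\dots,v_{j-1}^\infty)$, let $P_j(b_0,\dots,b_j)$ be the span of the monomials $\prod v_l^{e_l}$ with
\[
e_0+\dots+e_l\geq-b_l\qquad(0\le l\le j).
\]
Define $E_j(b_0,\dots,b_{j-1})\subset A/(v_0^\infty,\dots,v_{j-1}^\infty)$ by the same conditions for $l<j$. These are subcomodules, because the ideals $I_{l+1}$ are invariant. We have $E_0=A$ and exact sequences
\begin{equation}\label{res}
0\to E_j(b_0,\dots,b_{j-1})\to P_j(b_0,\dots,b_j)\to E_{j+1}(b_0,\dots,b_j)\to0.
\end{equation}
We abbreviate $P_j(a,\dots,a,b)$ to $P_j(a,b)$.

The \emph{denominator} of a monomial of $P_j$ is its factor $v_0^{e_0}\cdots v_{j-1}^{e_{j-1}}$, and its \emph{pole order} is $-(e_0+\dots+e_{j-1})$. Sort the denominators first by pole order and then by degree. This filters $P_j$ by subcomodules, with one subquotient for each denominator, and each subquotient is a shifted copy of $A/I_j$.

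The \emph{order} of a monomial is $\sum_le_l$, the sum being over all $l$. The monomials of order at least $k$ span a subcomodule $F^k$. For a comodule $Y$ we write $C^*(Y)$ for the cobar complex of $Y\otimes_AW$, and $H^*(Y)$ for its cohomology. The internal degree is $N$ unless another one is specified. These complexes are exact functors of $Y$ and of $W$.

We will repeatedly use the following two consequences of long exact sequences.

\medskip
(5-i) Suppose that a sequence of chain maps preserves filtrations of length $\Lambda$, and that each map is zero on the cohomology of each subquotient. Then a composite of $\Lambda$ of these maps is zero on cohomology.

(5-ii) Suppose that a sequence of maps of short exact sequences of complexes is zero on the cohomology of two of the three terms, in degrees at most $s+1$. Then a composite of two of these maps is zero on the cohomology of the third term, in degrees at most $s$.

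\section{Low heights}

\begin{lemma}\label{rank}
Let $j\geq0$ and $k<p^{D+2}$. Suppose that $F^k(A/I_j)/F^{k+1}(A/I_j)$ has a nonzero group $H^s$, with $s\le n$, in internal degree $N'$. Put $\beta=N'+k$. Then every set $S$ of $D+r+3$ positions contains a position $e$ with $\theta_e(\beta)=O(1/p)$.
\end{lemma}

\begin{proof}
By long exact sequences it suffices to treat $W=W_r$, with $s\le n+\kappa$. The complex associated to the filtration by order is the cobar complex of the Hopf algebra $\Fp[t_1,t_2,\dots]$, with
\[
\Delta(t)=t\otimes t,\qquad\psi(x)=tx,\qquad\eta_R(v)=vt.
\]
This is the first term of the algebraic Novikov spectral sequence \cite[Section 4.4]{Ra}. If $j=0$, then $v_0$ is a polynomial variable in it.

Put $\chi(e)=p^{-3e}$ and give the digits $x_e$, $t_{ee'}$, $v_{ce}$ the values
\begin{equation}\label{chi}
-\chi(e),\qquad\chi(e')-\chi(e),\qquad\chi(e)-2.
\end{equation}
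This is a strict valuation, for which the three structure maps are homogeneous. The associated graded complex is the cobar complex of a group scheme as in Corollary \ref{group}. We give $x_e$, $t_{ee'}$, $v_{ce}$ the weights $-\epsilon_e$, $\epsilon_{e'}-\epsilon_e$, $\epsilon_e$. A monomial of degree $N'$ and order $k$ then has a weight $\lambda$ with
\[
\lambda_e=O(p),\qquad\sum\lambda_ep^e=\beta-r(p^m-1).
\]

Since $k<p^{D+2}$, only the rows $c\le D+1$ of the matrix $v$ occur. Let $Z$ be the space whose coordinates are these rows and the digits of the $r$ variables $x$. Take $U=U_S$ and $\mathcal G=\{\gamma_e:e\in S\}$. The coordinates of a point of $Z$ at the positions in $S$ form $D+r+2$ vectors or covectors, so $(*)$ holds by Lemma \ref{clear}. Now apply Corollary \ref{group} and \eqref{theta}.
\end{proof}

\begin{proposition}\label{low}
For $j<j_1$ and $s\le n$, the homomorphism
\[
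H^s\bigl(P_j(a_{j-1},a_{j-1})/F^K\bigr)\longrightarrow H^s\bigl(P_j(a_{j-1},a_j)/F^K\bigr)
\]
is zero.
\end{proposition}

\begin{proof}
There are at most $a_{j-1}^j$ denominators. Fix one of them, say $\prod_{l<j}v_l^{e_l}$, and put $Y_i=\prod_{l<j}v_l^{e_l}\cdot v_j^{-i}A/I_j$. By (5-i) it suffices to show that
\[
H^s(Y_i/F^K)\longrightarrow H^s(Y_{i+L}/F^K)
\]
is zero, where $L=p^{r+3}$ and $0\le i\le a_j-L$.

Suppose that some class has a nonzero image. For $i\le i'\le i+L$, let $k_{i'}$ be the largest integer $k$ such that its image in $H^s(Y_{i'}/F^K)$ is represented in $F^k$. These integers do not decrease as $i'$ grows, and they are less than $K$. Lemma \ref{rank} applies to each of the integers
\[
\beta_{i'}=N+k_{i'}+i'p^j-\sum_{l<j}e_lp^l.
\]
These are strictly increasing, and they lie within $p^{n-2}$ of $N$.

By \eqref{top} and Lemma \ref{rank}, we have $\theta_e(\beta_{i'})=O(1/p)$ for all but at most $r+2$ of the positions $e<n$. So all but $r+2$ of the last $n$ digits of $\beta_{i'}$ are within $O(1)$ of $0$ or $p$. There are only $O(p^{r+2})$ such integers within $p^{n-2}$ of $N$. This is a contradiction.
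\end{proof}

\section{Middle heights}

The bounds $a_j$ grow too fast for the preceding argument to be continued up to height $h$. In this section we treat all the heights $j_1\le j<h$ with a single bound.

We call $v_l$ \emph{low} if $l<h$ and \emph{high} otherwise. For a monomial put
\[
\nu\Bigl(\prod v_l^{e_l}\Bigr)=\sum_{l<h}e_l\bigl(1-|v_l|/p^h\bigr).
\]
For low $v_l$, each monomial of $\eta_R(v_l)$ has at least one factor $v_{l'}$ with $l'\le l$. Hence the monomials with $\nu\geq u$ span a subcomodule $G^u$. For $u\le u'$ we write $Y[u,u')=(G^uY+F^KY)/(G^{u'}Y+F^KY)$.

\begin{proposition}\label{mid}
Let $a=p^{\sigma_1}$, $b=p^{\sigma_2}$ and $\varepsilon=b/p^2$. Let $j_1\le j<h$ and $P=P_j(a,\dots,a,b,\dots,b)$, where $a$ is repeated $j_1$ times. If $-b/5\le u\le u'\le b/5$ and $s\le n$, then
\[
H^s(P[u,u'))\longrightarrow H^s(P[u-\varepsilon,u'-\varepsilon))
\]
is zero.
\end{proposition}

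For the proof we construct a valuation. Put
\[
B=p^{h+g},\qquad\phi(e)=\min(p^e,B),\qquad\bar\phi(e)=p^e-\phi(e),
\]
and $\delta(c,e)=\max\{0,\bar\phi(h+c)-\bar\phi(e)\}$. We call $x_e$ \emph{special} if $e\le g+2$. We call $t_{ee'}$ \emph{special} if $e\le g+2$ and $e'-e\geq h/2$. Define
\begin{gather*}
w(x_e)=\phi(e)-B,\qquad w(t_{ee'})=\phi(e)-\phi(e'),\\
w(v_{ce})=p^c+\phi(h+c)-\phi(e)+\delta(c,e),
\end{gather*}
except that $p^2B$ is subtracted from the value of each special digit.

For low $v_l$ we have $w(v_l^{p^c})=p^{h+c}\nu(v_l)$. So $w$ is multiplicative on the low variables, and it extends to their negative powers. For high $v_l$ we have $-B\le w(v_l^{p^c})\le p^c$, with equality on the right when $c\geq g$. The function $\phi(e+1)-p\phi(e)$ is nonincreasing, with values $0$ and $-(p-1)B$. It follows that $w$ is a valuation. Each cochain monomial contains $O(p)$ digits, and hence satisfies
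\begin{equation}\label{compare}
w=p^h\nu+O(p^3B).
\end{equation}

\begin{lemma}\label{filtered}
Modulo $I_{j_1}$ and modulo terms of order at least $p^{h/2}$, the maps $\eta_R$, $\Delta$ and $\psi$ do not lower the value of any digit.
\end{lemma}

\begin{proof}
Consider first $\Delta(t_{ee''})$ and $\psi(x_e)$. In a term $t_{ee'}\otimes t_{e'e''}$ or $t_{ee'}x_{e'}$ the contributions of $\phi(e')$ cancel. At most one factor is special, and this happens only if the original digit is special. So these terms do not lower the value.

A correction has the form $\mu^{p^e}\zeta^{p^{e+j_1-1}}$. It contains no special digit, because $j_1-1>g+2$. Every digit in it has value at least $-B$. If the original digit is special, its value is at most $-p^2B$, and there is nothing more to prove.

Suppose that the original digit is $t_{ee''}$ with $e''\le h+g$. Then the correction has degree less than $B$, and each of its digits has value at least minus its degree. Its value is therefore at least $-|t_{ee''}|\geq w(t_{ee''})$.

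In the remaining cases $e\geq g+3$, and the original digit has value at most $0$. If $\mu$ contains a low variable, this contributes at least $p^3B/2$, while the other digits contribute at least $-O(pB)$. If $\mu$ contains only high variables, the correction survives modulo $I_h$. By Lemma \ref{fgl} for $j=h$, its digits $x_{e'}$ and $t_{e'e'''}$ then have $e'\geq h-1+e>h+g$, so they have value $0$. The digits of $\mu^{p^e}$ have positive values. This settles $\Delta$ and $\psi$.

For $\eta_R$ we show by induction on $k$ that each summand $\Theta$ displayed in \eqref{lin2}, including $\eta_R(v_k)$, satisfies $w(\Theta^{p^c})\geq w(v_k^{p^c})$ for all $c$. The digit $t_{ee'}$ in a term $v_{ce}t_{ee'}$ is not special, since $e\geq j_1$. Hence
\begin{equation}\label{link}
w(v_{ce})+w(t_{ee'})-w(v_{ce'})=\delta(c,e)-\delta(c,e')\geq0.
\end{equation}
A term $t_{cc'}\eta_R(v_{c'e})$ with $t_{cc'}$ special has order at least $p^{h/2}$. For the other terms with $c'>c$ we use the induction hypothesis and the fact that
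\[
w(t_{cc'})+w(v_{c'e})-w(v_{ce})
\]
is the sum of the nonnegative numbers $\bar\phi(c')-\bar\phi(c)$, $\phi(h+c')-\phi(h+c)$ and $\delta(c',e)-\delta(c,e)$.

It remains to consider the $p^c$-th power of a correction $\mu\Theta_1\cdots\Theta_u$. If $\mu$ contains a high variable, then $u\geq p^h$ and the term is negligible. So let $\mu$ be a product of low variables. The $\Theta$'s occur through powers $\Theta^{p^{c'}}$ with $c'\geq j_1-1>g$, and these have positive values by induction. If $k\geq h$, the value of the correction is thus at least $w(\mu^{p^c})\geq p^c\geq w(v_k^{p^c})$. If $k<h$, it is at least the value of the $p^c$-th power of a monomial of degree $|v_k|$ in the low variables. That value is at least $p^c(p^h-|v_k|)=w(v_k^{p^c})$.
\end{proof}

For $j_1\le j\le h$ let $\Gamma_j$ be the cobar complex of $W_r/I_j$ in orders $k<p^{D+2}$, made graded with respect to both the order and $w$. It is graded by triples $(N',k,w)$.

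\begin{lemma}\label{bounded}
There are constants $C_j$ such that the cohomology of $\Gamma_j$ vanishes in all tridegrees with
\[
w>C_jp^3B,\qquad|N'+k-N|+w\le p^{n-2}.
\]
\end{lemma}

\begin{proof}
We use descending induction on $j$. For $j=h$ there are no low variables, and the assertion follows from \eqref{compare}.

Let $j<h$, and put $C_j=C_{j+1}+1$. There is an exact sequence
\[
0\to\Gamma_j\xrightarrow{v_j}\Gamma_j\to\Gamma_{j+1}\to0.
\]
Division by $v_j$ lowers $\beta=N'+k$ by $p^j$ and lowers $w$ by $w(v_j)\geq p^j$. So it preserves the second inequality of the lemma. By induction, a class $y$ in the given range can be divided by $v_j$ repeatedly, as long as its value exceeds $C_{j+1}p^3B$.

Since $p^gw(v_j)\le B$, we obtain at least $p^g$ consecutive quotients of $y$ with $w=O(p^3B)$. For one of them, the $p$-adic digits of $\beta$ at the positions $j,\dots,j+g-1$ are all equal to $(p-1)/2$. We show that the cohomology vanishes in the tridegree of this quotient. It then follows that $y=0$.

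Pass to the graded complex of the valuation \eqref{chi}, as in Lemma \ref{rank}, and take
\[
S=\{j,\dots,j+g-1\}\cup\{n,\dots,n+D-1\}.
\]
No digit $x_e$ or $t_{ee'}$ with $e\in S$ is special. Hence the Lie algebra of the resulting group scheme contains that of $U_S$, acting on the digits $x_e$ as before.

By \eqref{link}, the term $v_{ce}t_{ee'}$ of $\eta_R(v_{ce'})$ survives exactly when $\delta(c,e)=\delta(c,e')$. If $c\le g$, this holds throughout the row. If $c>g$, the row breaks into the part $e\le h+g$, the part $e\geq h+c$, and isolated entries between them. By \eqref{compare}, the low variables occur only in the rows $c\le g+3$. So the isolated entries which occur have positions outside $S$. Each part of a row is a subquotient of the standard space of covectors.

Compared with Lemma \ref{rank}, we therefore have three additional covectors, and at most $D+r+5$ vectors and covectors in all. Since $|S|=D+r+6$, Lemma \ref{clear} and Corollary \ref{group} show that nonzero cohomology requires $\theta_e(\beta)=O(1/p)$ for some $e\in S$. This contradicts \eqref{top} and the choice of $\beta$.
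\end{proof}

\begin{proof}[Proof of Proposition \ref{mid}]
Let $\bar P(b')$ be the analogue of $P_j(b',\dots,b')$ over $A/I_{j_1}$, with poles only in $v_{j_1},\dots,v_j$. Filter $P$ by the denominators in $v_0,\dots,v_{j_1-1}$. There are at most $a^{j_1}$ subquotients. Each is a copy of $\bar P(b')$ with $b-a\le b'\le b$, in which the order and $\nu$ are shifted by at most $a$ and the degree by at most $ap^{j_1}$.

We have $a^{j_1}p^{g+4}=\varepsilon$. By (5-i) and (5-ii), it suffices to prove the assertion for $W=W_r$ and for these shifted copies of $\bar P(b')$, in the range $|u|,|u'|\le b/4$, with $O(p^{g+3})$ in place of $\varepsilon$.

By Lemma \ref{filtered}, $w$ filters the cobar complex of $\bar P(b')\otimes W_r$ modulo the terms of high order. Pass to the graded complex for both $w$ and the order, and filter it by the denominators. Each subquotient is a copy of $\Gamma_j$ multiplied by a monomial of order $-b'$ in the low variables. The value of this monomial lies between $-bp^h$ and $-bp^h/2$.

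Consider the values $|w|\le bp^h/3$. In $\Gamma_j$ they correspond to values between $bp^h/6$ and $2bp^h$, and to integers $\beta=N+O(bp^h)$. We have $bp^h=p^{n-3}$ and $bp^h\geq p^6B$. So Lemma \ref{bounded} applies, and the graded complex of $w$ is acyclic for $|w|\le bp^h/3$.

Consequently, in this range, a cochain $z$ with $w(z)\geq w_1$ and $w(\partial z)\geq w_2$ can be written as $\partial y+z'$ with $w(y)\geq w_1$ and $w(z')\geq w_2$. By \eqref{compare}, the same holds for $\nu$ with a loss of $O(p^3B/p^h)=O(p^{g+3})$.
\end{proof}

\section{High heights}

In this section we use the action of $t$ on both sides of the matrix $v$ in \eqref{matrix}.

\begin{proposition}\label{high}
Let $j=h+i<n$ with $i\geq0$, let $a\le p^{\rho_i}$, and put
\[
b=\sum_{c<\rho_{i+1}}\lfloor p\tau'_c\rfloor p^c,\qquad Q=p^{\rho_{i+1}}.
\]
For $s\le n$ and every $K'$, the homomorphism
\[
H^s\bigl(P_j(a,b)/F^{K'}\bigr)\longrightarrow H^s\bigl(P_j(a,b)/F^{K'-Q^2}\bigr)
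\]
is zero.
\end{proposition}

\begin{proof}
Write $\rho=\rho_i$ and $\rho'=\rho_{i+1}$. Filter $P_j(a,b)$ by pole order, and let $Y$ be the subquotient of pole order $a'\le a$. It is a free $A/I_j$-module. The ideal $\mathfrak a=(v_j^Q,v_{j+1}^Q,\dots)$ of $A/I_j$ is invariant. In our range of degrees, $F^{Q(u+m)}\subset\mathfrak a^u\subset F^{Qu}$. We will prove that
\begin{equation}\label{vanish}
H^s(Y/\mathfrak a^uY)=0\qquad\text{for all }u.
\end{equation}
Then lowering $K'$ by $(m+1)Q$ induces zero on the cohomology of each subquotient, and the proposition follows from (5-i). By long exact sequences it suffices to prove \eqref{vanish} for $W=W_r$, in the internal degrees $N+O(1)$.

Let $q_l$ be the class of $v_l$ in $I_j/I_j^2$, for $l<j$. Its coaction is $\eta_R(q)=qt$, in the matrix notation $q_{ce}=q_{e-c}^{p^c}$. Multiplication by $v_j^{b-a'}\prod_{l<j}q_l^{p^\rho}$ identifies $Y$ with the summand of polynomial degree $jp^\rho-a'$ in the $q_l$ of
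\[
(A/I_j)[q_0,\dots,q_{j-1}]/(q_0^{p^\rho},\dots,q_{j-1}^{p^\rho}).
\]

\emph{Step 1: the valuation.} With $\chi(e)=p^{-3e}$, put
\begin{gather*}
w(x_e)=-\chi(e),\qquad w(t_{ee'})=\chi(e')-\chi(e),\qquad w(q_{ce})=\chi(e)-2,\\
w(v_{ce})=\chi(j-2)+\chi(e)-\chi(c).
\end{gather*}
Only the rows $c\le m-j<j-3$ of $v$ occur, so $w$ is a strict valuation. The equations \eqref{matrix} and $\eta_R(q)=qt$ are homogeneous for it.

A product of $p^{j-1}$ of the variables $v_l$ has degree greater than $p^m$. So \eqref{lin2} has no corrections in our range. In a correction $\mu\zeta^{p^{j-1}}$ of \eqref{lin1}, the number of factors of $\mu$ is $1$ modulo $p^{j-1}$, by comparison of degrees. It is therefore equal to $1$. The $p^e$-th power of the correction has value at least
\[
\chi(j-2)-\chi(e)-O(p)\chi(j-1).
\]
The digit being corrected has value at most $\chi(j)-\chi(e)$, which is smaller. Hence $w$ filters the cobar complex, and all the corrections disappear from the graded complex.

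We obtain the cobar complex of a group scheme as in Corollary \ref{group}. It acts on the matrix $v$ by conjugation, on the $r$ vectors $x$, and on the $\rho$ rows of $q$.

\emph{Step 2: the weights.} Give $x_e$, $t_{ee'}$, $q_{ce}$, $v_{ce}$ the weights $-\epsilon_e$, $\epsilon_{e'}-\epsilon_e$, $\epsilon_e$, $\epsilon_e-\epsilon_c$. For a monomial in our degree, $\lambda_e=O(p)$. The integer $\beta=\sum\lambda_ep^e$ satisfies
\[
\beta\equiv t(p^n-1)+(b-a')p^j-b+p^\rho\sum_{l<j}p^l-\sum_{l<n}p^l+O(1)\pmod{p^m}.
\]
Let $\mathcal R=\{\rho,\dots,\rho'-1\}$. Since $a'\le p^\rho$ and $n-j\le\rho$, for $c\in\mathcal R$ we find
\begin{equation}\label{window}
\theta_c(\beta)=-\tau_c-\tau'_c+O(1/p),\qquad
\theta_{j+c}(\beta)=\tau_{c-(n-j)}+\tau'_c+O(1/p).
\end{equation}
Let $\mathcal G$ consist of the cocharacters $\gamma_{j+c'}$ and $\gamma_c+\gamma_{j+c'}$ with $c,c'\in\mathcal R$. By \eqref{theta} and \eqref{window}, for $\gamma\in\mathcal G$ the number $\langle\lambda,\gamma\rangle/p$ is congruent modulo $\Z$, up to $O(1/p)$, to an integral combination of the $\tau$'s and $\tau'$'s. This combination is nontrivial because $n\ne j$. So $\lambda$ violates the conclusion of Corollary \ref{group}, and it remains to check the hypotheses of that corollary.

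\emph{Step 3: the stabilizers.} Take $U=U_{\mathcal R}\times U_{\{j+\rho,\dots,m-1\}}$. Let $Z$ have as coordinates the digits of the variables $x$ and $q$, and the rows $c<\rho'$ of $v$. The ideal $\mathfrak a^u$ involves only the rows $c\geq\rho'$. These rows contribute a tensor factor $M'$ whose weights vanish on $\mathcal G$.

A point of $Z$ consists of the following data, together with coordinates on which $U$ and $\mathcal G$ act trivially. Put $R=r+\rho$.
\begin{itemize}
\item A matrix with rows $c\in\mathcal R$ and columns $e\geq j+\rho$, whose entries vanish for $e<j+c$. The two factors of $U$ act on it from the two sides.
\item $R$ vectors or covectors for the first factor, coming from $x$ and $q$.
\item $R$ vectors or covectors for the second factor, coming from $x$ and the rows $c<\rho$ of $v$.
\end{itemize}
By Gaussian elimination in $U$, we may assume that each row and each column of the matrix has at most one nonzero entry.

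Suppose that more than $R$ of the columns $j+c'$ with $c'\in\mathcal R$ are zero. The unitriangular group on these positions fixes the matrix. By Lemma \ref{clear}, some translate of the point is fixed by one of the $\gamma_{j+c'}$.

Otherwise there are more than $2R(R+1)$ nonzero entries $(c,j+c')$ with $c,c'\in\mathcal R$, because $|\mathcal R|=2(R+1)^2$. List them by increasing $c$. Suppose that $c'$ decreased along $R+2$ of them, and let $c^*$ be the last of these rows. Then $R+1$ rows before $c^*$ would have their entries in columns at or after $j+c^*$. But the columns before $j+c^*$ can have entries only in the rows before $c^*$, and there are equally many of each. So $R+1$ of these columns would be zero, which has been excluded.

By the Erd\H{o}s--Szekeres theorem, $c'$ therefore increases along some $2R+1$ of the entries. These entries identify the unitriangular groups on their rows and on their columns. The resulting diagonal subgroup of $U$ fixes the matrix. Apply Lemma \ref{clear} to this subgroup and to all $2R$ vectors and covectors. We obtain a translate of the point which is fixed by one of the $\gamma_c+\gamma_{j+c'}$. This proves $(*)$, and hence \eqref{vanish}.
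\end{proof}

\section{Proof of Theorem \ref{C}}

\begin{proof}[Proof of Theorem \ref{C}]
Let $n$ and $t$ be as in Section 5. Consider the cocycle
\[
z_n=\frac{v_n^t}{v_0\cdots v_{n-1}}\otimes\iota\in C^0(E_n).
\]
For $j=n-1,\dots,0$, choose a lift $\tilde z_j\in C^{n-j-1}(P_j)$ of $z_{j+1}$ in \eqref{res}, and put $z_j=\partial\tilde z_j\in C^{n-j}(E_j)$. We do this with all the bounds $b_l$ equal to $n$, and we regard these cochains as elements of the larger comodules used below. By naturality of the connecting homomorphisms, $z_0$ represents $\pm\alpha^{(n)}_t\iota$.

Suppose that $z_0=\partial y_0$. We construct cochains $y_j\in C^{n-j-1}(E_j)$ such that $z_j-\partial y_j$ lies in a specified subcomplex. At each step $\tilde z_j-y_j$ is a cocycle of $P_j$ modulo this subcomplex. We write it as $\partial y'$ modulo a possibly larger subcomplex, and we let $y_{j+1}$ be the image of $y'$ in $E_{j+1}$.

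For $0\le j<j_1$ we use Proposition \ref{low}. It gives $y_{j+1}$ with pole order at most $a_j$, and with $z_{j+1}\equiv\partial y_{j+1}$ modulo $F^K$. In particular $y_{j_1}$ has pole order at most $a=p^{\sigma_1}$, and so it lies in $G^{-a}$.

For $j_1\le j<h$ we use Proposition \ref{mid}, with $b$ and $\varepsilon$ as there. Since $a+h\varepsilon\le b/5$, it gives inductively, for $j_1\le j\le h$,
\[
y_j\in G^{-a-(j-j_1)\varepsilon},\qquad z_j\equiv\partial y_j\pmod{F^K+G^{(h-j)\varepsilon}}.
\]
In $E_h$ every low variable has a negative exponent, so $G^0E_h=0$. Hence $z_h\equiv\partial y_h$ modulo $F^K$. The pole order of $y_h$ is at most $b\le p^{\rho_0}$.

For $j=h+i<n$ we use Proposition \ref{high}, after enlarging all the previous bounds to $p^{\rho_i}$. It gives $y_{j+1}$ with pole order at most $p^{\rho_{i+1}}$, and it lowers the order of the error by at most $p^{2\rho_{i+1}}$. The total loss in these $d_0$ steps is less than $p^D$.

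Finally, $y_n$ has cohomological degree $-1$, and so it is zero. Thus $z_n\in F^{K-p^D}$. But $\iota$ is part of a basis of $W$, and $z_n$ has order $t-n<p^D<K-p^D$. This is a contradiction.
\end{proof}

\section{Proofs of Theorems \ref{A} and \ref{B}}

We return to the usual grading for spectra. The following result is proved in \cite{ST}; see Theorem 1.1 and the tower of cofibrations described in Section 1.2 there. The tower is obtained on a set of primes belonging to an arbitrary nonprincipal ultrafilter, and hence for all but finitely many primes.

\begin{theorem}[\cite{ST}]\label{ST}
Let $n\geq0$. For every sufficiently large prime $p$ there are finite $p$-local spectra $V(-1)=S^0,V(0),\dots,V(n)$ with $BP_*V(j)=BP_*/I_{j+1}$, and cofibrations
\[
\Sigma^{2(p^j-1)}V(j-1)\longrightarrow V(j-1)\longrightarrow V(j)\qquad(0\le j\le n).
\]
The first map is $p$ for $j=0$, and in general it induces multiplication by a unit multiple of $v_j$.
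\end{theorem}

\begin{proof}[Proof of Theorem \ref{A}]
Take $\kappa$ from Proposition \ref{type}, take $n$ and $t$ from Theorem \ref{C}, and let $p$ be sufficiently large. Compose the bottom cell of $V(n-1)$, the $t$-th iterate of its self-map, and the $n$ connecting maps of Theorem \ref{ST}. This defines an element $a\in\pi^s_d$ with $d=2N-n$ and $pa=0$. By the geometric boundary theorem \cite[2.3.4]{Ra}, $a$ has Adams--Novikov filtration at least $n$ and corresponds to a unit multiple of $\alpha^{(n)}_t$.

By Theorem \ref{C}, the class $\alpha_t^{(n)}\iota$ is not zero in $\Ext^n(BP_*X_r)$. After $p$-completion it lies in the wedge summand of Proposition \ref{split} which contains the bottom cell. In the Adams--Novikov spectral sequence of this summand, every nonzero differential has length at least $2p-1>n$. So the class is not hit, and
\begin{equation}\label{survive}
\iota_*(a)\neq0\quad\text{in }\pi_d(X_r).
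\end{equation}

Let $f:M\to S^d$ be a smooth map of corank at most $r$. Use the stable framing of $S^d$ to regard $df$ as a homomorphism to a trivial bundle. It classifies a map $M\to\mathcal B_r$, under which $\xi'$ pulls back to the stable normal bundle of $M$. The Pontrjagin--Thom construction gives an element of $\pi_d(X_r)$. This element is zero if $f$ has a null-cobordism of corank at most $r$.

The space of regular jets and fold jets in $J^2(\ell,\ell)$ is equivariantly homotopy equivalent to $SO(\ell+1)$ \cite{AnFold}. Its Borel construction for $SO(\ell)$ is $S^\ell$. In the limit its Thom spectrum is therefore the sphere spectrum, and the Pontrjagin--Thom class of a fold map in this spectrum is the element of $\pi_d^s$ which it represents \cite[Section 10]{An}. Forgetting the second derivatives maps this spectrum to $X_r$ by $\pm\iota$. Hence a fold map representing $a$ has the class $\pm\iota_*(a)$ in $\pi_d(X_r)$, and the theorem follows from \eqref{survive}.
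\end{proof}

\begin{proof}[Proof of Corollary \ref{D}]
It suffices to consider a finite subcomplex of the base. Choose a bundle $E''$ with $E'\oplus E''$ trivial. The homomorphism $0\oplus id:E\oplus E''\to E'\oplus E''$ has corank $r$. It gives a map from the Thom spectrum of $E'-E$ to $X_r$ which has degree $\pm1$ on the bottom cell. Now apply \eqref{survive}.
\end{proof}

\begin{lemma}\label{adjacent}
Let $\eta\in J^k(e,e)$. Every jet $f\in J^k(d,d)$ of corank at least $\binom{e+k}{k}$ lies in the closure of the $\mathcal K$-orbit of $\eta\times id$.
\end{lemma}

\begin{proof}
Choose linearly independent vectors $y_\omega\in\ker df$, indexed by the multi-indices $\omega$ in $e$ variables with $1\le|\omega|\le k$. For large $\Lambda$, consider the germ of an immersion
\[
i_\Lambda(x)=\sum_\omega\Lambda^{|\omega|-1}x^\omega y_\omega,\qquad x\in\R^e.
\]
The linear part of $f$ vanishes on the $y_\omega$. So the coefficient of $x^\omega$ in $f\circ i_\Lambda$ is $O(\Lambda^{|\omega|-2})$. There is therefore a linear map $L_\Lambda=O(1/\Lambda)$ such that the $k$-jet of $(f+L_\Lambda)\circ i_\Lambda$ is zero.

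Thus $f$ is a limit of jets which vanish on a submanifold of dimension $e$. In coordinates $(x,y)$ in which this submanifold is $y=0$, such a jet has the form $H(x,y)y$, where $H$ is a $d\times(d-e)$ matrix. After a small perturbation we may assume that $H(0)$ has rank $d-e$. Complete $H$ to an invertible matrix $(H',H)$. Then $Hy$ is the limit, as $s\to0$, of the jets $sH'\eta(x)+Hy$, and these are $\mathcal K$-equivalent to $\eta\times id$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Apply Theorem \ref{A} with $r=\binom{e+k}{k}$. The first assertion follows from Lemma \ref{adjacent}. If $\Omega$ is open and $\mathcal K$-invariant and does not contain $\eta\times id$, the same lemma shows that all its jets have corank less than $r$. The cobordisms which define the target of $\mathfrak i_\Omega$ then have corank less than $r$ as well. Hence $\mathfrak i_\Omega(a)\neq0$.
\end{proof}

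\end{document}
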